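\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}

\title{Aggregating maximal cliques in graphs\\ with a forbidden induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\rho$-dense aggregator of a graph is a collection of clusters of edge density at least $\rho$ such that each clique lies inside one cluster. For fixed $\rho<1$, Alon, Basu, Jain, Kaplan, {\L}\k{a}cki and Sullivan showed that $n^{O(\log n)}$ clusters suffice and that $n^{\Omega(\log n/\log\log n)}$ can be necessary.

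We show that forbidding any one induced subgraph breaks this lower bound. For every graph $H$, every $H$-free graph has an aggregator of size $n^{O(\log\log n)}$. If $H$ is bipartite, split, a cycle or complete multipartite, an aggregator of \emph{polynomial} size exists and can be computed in polynomial time. This covers perfect graphs, string graphs and all classes of bounded VC-dimension. For every $H$ we also find, in polynomial time, a $\rho$-dense set at least as large as the maximum clique. In general graphs this is impossible under the Exponential Time Hypothesis. Finally, $c$-closed graphs have aggregators of size $n^{O(1)}c^{O(\log c)}$.
\end{abstract}

\section{Introduction}

Listing the maximal cliques of a graph is feasible only when there are few of them. For hereditary classes, meaning classes closed under taking induced subgraphs, it is known exactly when this happens. The number of maximal cliques is polynomial if and only if the class omits the complement of some perfect matching~\cite{Alekseev,BY,Farber}. This condition already fails for cographs and for unit disk graphs.

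Alon, Basu, Jain, Kaplan, {\L}\k{a}cki and Sullivan~\cite{ABJKLS} proposed to summarize the cliques instead, by clusters of density at least $\rho$ that contain them all. For fixed $\rho<1$ they construct such a \emph{$\rho$-dense aggregator} with $n^{O(\log n)}$ clusters in every graph. They also show that some random graphs need $n^{\Omega(\log n/\log\log n)}$ clusters. They ask for better bounds in special families of graphs, and single out $c$-closed graphs.

We answer this question for all hereditary classes at once. For every graph $H$, the graphs with no induced copy of $H$ have aggregators of size $n^{O(\log\log n)}$ (Theorem~\ref{thm:main}). Together with the lower bound of~\cite{ABJKLS}, this is a dichotomy: a hereditary class has aggregators of this size if and only if it is not the class of all graphs.

For a wide range of $H$ the size is polynomial. A graph is \emph{monopolar} if deleting some stable set leaves a disjoint union of cliques. Bipartite graphs, split graphs and cycles are all monopolar. If $H$ is monopolar or complete multipartite, then $H$-free graphs have aggregators of size $n^{O(1)}$, computable in deterministic polynomial time (Theorems~\ref{thm:poly} and~\ref{thm:time}). This applies to perfect graphs, which omit $C_5$. It applies to string graphs, $P_\ell$-free graphs and every class of bounded VC-dimension, since each omits a bipartite graph. It also applies to graphs with no stable set of size three, where finding a maximum clique is NP-hard~\cite{Poljak}.

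For arbitrary $H$ we obtain polynomially many clusters if a clique may have a few vertices outside its cluster. As a consequence, in every hereditary class other than the class of all graphs, a $\rho$-dense set with at least $\omega(G)$ vertices can be found in polynomial time (Theorem~\ref{thm:near}). In general graphs, with $\rho$ close to $1$, this task takes time $n^{\widetilde\Omega(\log n)}$ under the Exponential Time Hypothesis~\cite{BKRW}. For $c$-closed graphs we get $n^{O(1)}c^{O(\log c)}$ clusters, with exponents depending only on $\rho$ (Corollary~\ref{cor:closed}). The known bounds on their number of maximal cliques are exponential in $c$~\cite{FRSWW}.

The proofs share one plan. Let $t$ be the size of the largest dense set. It suffices to cover the cliques by \emph{containers} of size $O(t)$. We show that naming a few vertices of a clique shrinks a container of size $Rt$ to size $R^{1-\Omega(1)}t$. There are $O(\log\log n)$ such rounds, and each multiplies the number of containers by $n^{O(1)}$. For a polynomial bound, a round must cost $R^{O(1)}$ instead. We achieve this up to a small set of exceptional vertices. We then show that the exceptions can be absorbed unless the graph contains a certain nested structure, and we rule this structure out for the graphs $H$ above. Whether the polynomial bound holds for every $H$ remains open.

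\subsection{Related Work}

The branching algorithm of~\cite{ABJKLS} is a form of the Kleitman--Winston container method~\cite{KW}. We use a truncated run of it as our last step. The closest results on containers in hereditary classes assume that a complete multipartite graph is forbidden. In that setting (stated for complements), Buci\'c, Chudnovsky and Codsi~\cite{BCC} bound the number of cliques by combining a count of small cliques with an iterated container step. Section~\ref{sec:main} follows their outline, and Lemma~\ref{lem:finger} is a version of their container step. Chudnovsky, E~S and Lokshtanov~\cite{CEL} cover all cliques by quasi-polynomially many sets of polylogarithmic independence number, and show that this is possible only in such classes.

Lemma~\ref{lem:flip} adapts an argument of Nguyen, Scott and Seymour~\cite[Section 5]{NSS}, who turn a clique into $H$ one pair at a time to reprove a theorem of Fox and Sudakov~\cite{FS09}. Their argument yields one dense pair of sets. We keep many cliques on one side of the pair, so that the step can be repeated. Section~\ref{sec:poly} uses ideas from dependent random choice~\cite{FS11} and $\eps$-nets~\cite{HW}. Bousquet, Lagoutte and Thomass\'e~\cite{BLT} used a forbidden induced subgraph to limit shattering in a different covering problem. A quasi-polynomial algorithm for finding near-cliques in general graphs is due to Feige and Seltser~\cite{FSel}.

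Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} proves the bound for all $H$, and Section~\ref{sec:poly} proves the polynomial bounds. Section~\ref{sec:impl} treats running times. The two longest proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a graph with vertex set $V$, let $n=|V|$, and let $N(v)$ be the neighborhood of $v$. We call $G$ \emph{$H$-free} if it has no induced copy of $H$. The \emph{density} of a vertex set is the fraction of its pairs that are edges; a single vertex has density $1$.

\begin{definition}[\cite{ABJKLS}]
A \emph{$\rho$-dense aggregator} of $G$ is a family of vertex sets, called clusters, each of density at least $\rho$, such that every clique of $G$ is a subset of some cluster.
\end{definition}

Fix $\rho\in(0,1)$, which we may assume rational, and put $\eps=(1-\rho)/5$ and $r=\lceil1/\eps\rceil$. A nonempty set is \emph{dense} if its density is at least $1-3\eps$. We write $t$ for the size of a largest dense set in $G$. Implicit constants may depend on $H$ and $\rho$, and logarithms in exponents are taken to be at least $1$.

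A family of sets \emph{covers} $U\subseteq V$ if each clique in $U$ is a subset of one of its members. We write $\kappa_k(U)$ for the number of ordered $k$-cliques in $U$. For nonempty $A\subseteq V$, let $\Gamma(A)$ be the set of vertices with at least $(1-\eps)|A|$ neighbors in $A$.

\begin{lemma}\label{lem:pad}
If $D$ is dense and $|Y|\le\eps|D|$, then $D\cup Y$ has density at least $\rho$.
\end{lemma}
\begin{proof}
The set $S=D\cup Y$ has at most $3\eps\binom{|S|}2+|Y|(|S|-1)\le5\eps\binom{|S|}2$ non-edges.
\end{proof}

\begin{lemma}\label{lem:finish}
Let $\lambda\ge2$ and $|W|\le\lambda\tau$. Then $W$ is covered by $(|W|+1)^{O(\log\lambda)}$ sets, each of which is dense or has size at most $\eps\tau$. They can be listed in polynomial time per set.
\end{lemma}
\begin{proof}
Choose $d=O(\log\lambda)$ with $(1-3\eps)^d\lambda\le\eps/(2d)$. We branch on pairs $(F,X)$, where $F$ is a clique complete to $X$, starting from $(\emptyset,W)$. If $X$ is empty, or $X$ is dense, or $|F|=d$, output $F\cup X$. Otherwise some $v\in X$ has fewer than $(1-3\eps)|X|$ neighbors in $X$. Branch into $(F\cup\{v\},X\cap N(v))$ and $(F,X\setminus\{v\})$.

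The outputs cover $W$. Each is determined by the sequence of vertices added to $F$, so there are at most $(|W|+1)^d$ of them. If $X$ is empty or dense, so is $F\cup X$. In the remaining case $1\le|X|\le\eps\tau/(2d)$, and so $|F\cup X|=d+|X|\le\eps\tau$.
\end{proof}

A cover of $V$ by sets of size $O(t)$ therefore gives an aggregator that is larger by a factor $n^{O(1)}$. We apply Lemma~\ref{lem:finish} to each set with $\tau=t$, and add a largest dense set to each small output.

\begin{lemma}\label{lem:chain}
Let $A_1,\dots,A_r$ be sets of size at least $\sigma>0$, with $A_j\subseteq\Gamma(A_i)$ whenever $i<j$. Then a dense set of size at least $\sigma/(2r)$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $q=\lfloor\sigma/(2r)\rfloor$. If $q=0$, take a single vertex. Otherwise choose disjoint $q$-sets $D_i\subseteq A_i$ in the order $i=r,\dots,1$. Let $D'$ be the union of the sets chosen so far. At most $\eps|A_i||D'|$ pairs in $A_i\times D'$ are nonadjacent, and $|A_i\setminus D'|\ge|A_i|/2$. So some $q$ vertices of $A_i\setminus D'$ have on average at most $2\eps|D'|$ non-neighbors in $D'$. Let them form $D_i$.

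In the union of the $D_i$, at most a $2\eps$ fraction of the pairs between parts are non-edges. At most a $1/r\le\eps$ fraction of all pairs lie inside a part. So the union is dense, and its size is $rq\ge\sigma/4\ge\sigma/(2r)$.
\end{proof}

Besides Ramsey's theorem, we use three classical results.
\begin{itemize}
\item \emph{Product Ramsey theorem}~\cite{GRS}. For every $d'$ and every number of colors there is $d$ such that each coloring of $\binom{[d]}2\times\binom{[d]}2$ is constant on $\binom I2\times\binom J2$ for some $d'$-sets $I,J$.
\item \emph{K\H{o}v\'ari--S\'os--Tur\'an theorem}~\cite{KST}. For fixed $d$, a subset of $[M]\times[M]$ that contains no product of two $d$-sets has $o(M^2)$ elements.
\item \emph{Sauer--Shelah lemma}~\cite{Sauer,Shelah}. A family of subsets of an $m$-set that shatters no set of size greater than $\ell$ has at most $\sum_{i\le\ell}\binom mi$ members. Here a family \emph{shatters} $X$ if every subset of $X$ is the intersection of $X$ with a member.
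\end{itemize}

\section{Main algorithm}\label{sec:main}

We first show that in an $H$-free graph, many small cliques force a large dense set. The algorithm then exploits the shortage of small cliques in every set much larger than $t$.

\begin{lemma}\label{lem:flip}
For every $H$ and $k'\ge1$ there are $k\ge2$ and $\gamma\in(0,1]$ with the following property. Let $G$ be $H$-free, let $U$ be nonempty, and suppose $\kappa_k(U)\ge\tau|U|^{k-1}$ with $\tau>0$. Then one can find in polynomial time a set $A\subseteq U$ with
\[
|A|\ge\gamma\tau\qquad\text{and}\qquad\kappa_{k'}(U\cap\Gamma(A))\ge\gamma\tau|U|^{k'-1}.
\]
\end{lemma}

The proof, in Appendix~\ref{app:flip}, starts from the cliques and introduces the non-edges of $H$ one at a time. The step at which this fails supplies $A$.

\begin{theorem}\label{thm:sparse}
For every $H$ there are integers $k\ge2$ and $\Lambda>\max(k,2r)$ with the following property. If $G$ is $H$-free, $\tau\ge1$, and a nonempty set $U$ satisfies $\kappa_k(U)\ge\Lambda\tau|U|^{k-1}$, then a dense set with more than $\tau$ vertices can be found in polynomial time.
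\end{theorem}
\begin{proof}
Put $k_r=1$. For $i=r,\dots,1$, let $k_{i-1}$ and $\gamma_i$ be given by Lemma~\ref{lem:flip} for $k'=k_i$. Let $k=k_0$. Starting from $U_0=U$, the lemma gives sets $A_i\subseteq U_{i-1}$ and $U_i=U_{i-1}\cap\Gamma(A_i)$ with
\[
|A_i|\ge\tau_i,\qquad\kappa_{k_i}(U_i)\ge\tau_i|U_i|^{k_i-1},\qquad\tau_i=\gamma_1\cdots\gamma_i\Lambda\tau .
\]
Lemma~\ref{lem:chain} gives a dense set of size at least $\tau_r/(2r)$. This exceeds $\tau$ when $\Lambda$ is large.
\end{proof}

\begin{definition}
Let $s\ge k\ge2$ be integers. We call $G$ \emph{$(k,s)$-sparse} if every nonempty $U\subseteq V$ satisfies
\begin{equation}\label{eq:sparse}
\kappa_k(U)<s|U|^{k-1}.
\end{equation}
The \emph{ratio} of a set $U$ is $|U|/s$.
\end{definition}

By Theorem~\ref{thm:sparse}, every $H$-free graph is $(k,\Lambda t)$-sparse.

\begin{lemma}\label{lem:finger}
Let $U$ satisfy~\eqref{eq:sparse} and have ratio $R\ge1$. In polynomial time one can assign to each sequence $F$ of fewer than $k$ vertices of $U$ a set $C(F)\subseteq U$ of size at most $2R^{-1/k}|U|$, so that no clique in $U$ contains vertices $x_1,\dots,x_k$ with
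\[
x_{j+1}\notin C(x_1,\dots,x_j)\qquad\text{for all }0\le j<k.
\]
In particular, the sets $C(F)$ cover $U$.
\end{lemma}
\begin{proof}
Let $m=|U|$ and $\beta=R^{-1/k}$. For a sequence $F$ of length $j\le k$, let $d(F)$ be $m^{j-k}$ times the number of ordered $k$-cliques in $U$ that begin with $F$. Then $d(\emptyset)<\beta^k$, and $d(F)$ is the average of $d(Fv)$ over $v\in U$.

Let $C(F)$ consist of the entries of $F$ and all $v$ with $d(Fv)>d(F)/\beta$. By Markov's inequality, $|C(F)|\le k+\beta m\le2\beta m$, since $\beta m\ge s\ge k$. Vertices $x_1,\dots,x_k$ as in the statement would be distinct. They would then give $1=d(x_1,\dots,x_k)\le\beta^{-k}d(\emptyset)<1$.
\end{proof}

The algorithm starts from $\{V\}$. It replaces each set of ratio greater than $4^k$ by its sets $C(F)$, until no such set remains.

\begin{theorem}\label{thm:main}
For every $H$ and $\rho<1$, every $H$-free graph has a $\rho$-dense aggregator of size $n^{O(1)}t^{O(\log\log n)}$, and hence of size $n^{O(\log\log n)}$. If the graph has degeneracy $\alpha$, it has one of size $n(\alpha+1)^{O(\log\log\alpha)}$.
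\end{theorem}
\begin{proof}
Take $s=\Lambda t$. A set of ratio $R>4^k$ is replaced by at most $(Rs)^k$ sets, each of ratio at most $2R^{1-1/k}\le R^{1-1/(2k)}$. After $i$ rounds, the sets still being replaced have ratio at most $R_i=n^{(1-1/(2k))^i}$. So there are $O(\log\log n)$ rounds, and the final number of sets is at most
\[
\prod_i(R_is)^k\le n^{2k^2}s^{O(\log\log n)}=n^{O(1)}t^{O(\log\log n)}.
\]
These sets cover $V$ and have size $O(t)$. Lemmas~\ref{lem:pad} and~\ref{lem:finish} give the aggregator. For the last claim, apply this bound to each vertex together with its at most $\alpha$ later neighbors in a degeneracy ordering.
\end{proof}

\section{Aggregators of polynomial size}\label{sec:poly}

\subsection{Few containers with small exceptions}

Lemma~\ref{lem:finger} uses about $|U|^k$ containers even when $R$ is small. We now reduce this to $R^{O(1)}$, at the price of a small exceptional set. The idea is that the intersection of many containers is almost always close to one of a few fixed sets.

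\begin{lemma}\label{lem:cheap}
For every $k$ there are $b$ and $R_0\ge2^{4k}$ with the following property. Let $U$ satisfy~\eqref{eq:sparse} and have ratio $R\ge R_0$. In polynomial time one can compute families $\cA,\cE$ of subsets of $U$ such that:
\begin{enumerate}
\item $|\cA|\le R^b$, and each member of $\cA$ has ratio at most $R^{1-1/(4k)}$;
\item $|\cE|\le n^b$, and each member of $\cE$ has size at most $bs/R$;
\item each clique in $U$ is a subset of $A\cup E$ for some $A\in\cA$ and $E\in\cE$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $m=|U|$, $u=s/R=m/R^2$, $\theta=R^{-1/(2k)}$ and $\ell=19k^2$. We assume throughout that $R$ is large in terms of $k$.

\smallskip\noindent\textbf{(A) Candidate containers.}
A \emph{block} is an element $\pi=(x_1,\dots,x_k)$ of $\Pi=U^k$. Let $C_\pi=\bigcup_{0\le j<k}C(x_1,\dots,x_j)$, so that $|C_\pi|\le2k\theta^2m$. For a sequence $y$ of vertices, let $\Pi_y$ be the set of blocks $\pi$ such that $C_\pi$ contains every entry of $y$. If $\Pi_y\ne\emptyset$, let $A_y$ be the set of vertices that lie in $C_\pi$ for at least $\theta|\Pi_y|$ blocks $\pi\in\Pi_y$. Then
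\begin{equation}\label{eq:popular}
|A_y|\le2k\theta m\le R^{-1/(4k)}m,\qquad\text{and}\qquad|\Pi_{yv}|<\theta|\Pi_y|\ \text{ for all }v\notin A_y.
\end{equation}

\smallskip\noindent\textbf{(B) Approximating intersections.}
Read each $x\in U^\ell$ as $19k$ consecutive blocks, and let $S_x$ be the intersection of their sets $C_\pi$. We run $6k^2$ rounds. Initially every $x$ is \emph{active} and has the empty sequence as its label. An active $x$ with label $y$ will always have all its blocks in $\Pi_y$, and will satisfy $|\Pi_y|\le\theta^{|y|}|\Pi|$.

In each round, an active $x$ with label $y$ becomes \emph{good} if $|S_x\setminus A_y|\le u$. In that case we put $A(x)=A_y$. For every other active $x$, the set $S_x\setminus A_y$ contains more than an $R^{-2}$ fraction of $U$. So we can greedily choose $\lfloor R^3\rfloor$ vertices that hit these sets for all but an $e^{-R/2}$ fraction of such $x$. If the set of $x$ is hit, append a chosen vertex of $S_x\setminus A_y$ to its label. By~\eqref{eq:popular}, this preserves the invariant. If the set is not hit, discard $x$.

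At the end there are at most $R^{18k^2}$ labels. Each label $y$ of a sequence that is still active has $|\Pi_y|\le R^{-3k}|\Pi|$. Hence the number of sequences that are not good is at most
\[
m^\ell\bigl(6k^2e^{-R/2}+R^{18k^2}R^{-3\ell}\bigr)<m^\ell R^{-2\ell}=u^\ell .
\]
Let $\cA=\{A(x):x\text{ good}\}$. This family is nonempty and has at most $6k^2R^{18k^2}$ members, so (1) holds.

\smallskip\noindent\textbf{(C) Exceptional sets.}
Call a sequence $w$ of length $j\le\ell$ \emph{safe} if fewer than $u^{\ell-j}$ sequences that are not good begin with $w$. The empty sequence is safe, and a safe sequence of length $\ell$ is good. For a safe $w$ of length less than $\ell$, the set $L(w)=\{v\in U:wv\text{ is not safe}\}$ has fewer than $u$ elements.

Let $\cE$ contain all these sets $L(w)$. For each $x\in U^\ell$ whose prefixes, including $x$, are all safe, let it also contain
\[
E_x=(S_x\setminus A(x))\cup\bigcup_{w}L(w),
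\]
where $w$ runs over the proper prefixes of $x$. Then $|E_x|\le(\ell+1)u$, so (2) holds.

Let $K\subseteq U$ be a clique. If $K\subseteq L(w)$ for some safe $w$, then (3) holds for $K$. Otherwise we build $x\in K^\ell$ one entry at a time. Let $w$ be the current sequence and $F$ its unfinished block, which may be empty. Take the next entry from $K\setminus(L(w)\cup C(F))$ if this set is nonempty, and from $K\setminus L(w)$ if not. All prefixes are then safe.

By Lemma~\ref{lem:finger}, the first option fails at some step of each block $\pi$. At that step $K\subseteq L(w)\cup C(F)\subseteq L(w)\cup C_\pi$. Intersecting over the blocks gives $K\subseteq S_x\cup\bigcup_wL(w)\subseteq A(x)\cup E_x$.
\end{proof}

\begin{corollary}\label{cor:iterate}
Let $G$ be $(k,s)$-sparse, let $U$ have ratio $R$, and let $R_1\ge R_0$. In polynomial time one can compute a family $\cA$ of at most $\max(1,R)^{4kb}$ subsets of $U$, each of ratio at most $R_1$, such that each clique in $U$ has at most $2bs/R_1$ vertices outside some member of $\cA$.

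If $R_1\ge R^\gamma$ for a constant $\gamma>0$, one can also compute a family $\cE$ of $n^{O(1)}$ sets of size at most $2bs/R_1$ such that each clique in $U$ is a subset of some $A\cup E$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:cheap} repeatedly to the sets of ratio greater than $R_1$. For $R>R_1$ this leaves at most $\prod_{i\ge0}R^{b(1-1/(4k))^i}=R^{4kb}$ sets. A clique follows one branch and loses at most $bs/R'$ vertices at a set of ratio $R'$. The ratios at least halve along the branch, so the total loss is at most $2bs/R_1$. If $R_1\ge R^\gamma$, the branches have bounded length. We then let $\cE$ consist of the unions of one exceptional set from each step of a branch.
\end{proof}

\subsection{Deep sets}

Iterating Lemma~\ref{lem:cheap} all the way down produces $\log\log n$ exceptional sets, and recording them all is too expensive. The next definition describes the only obstacle to recording a bounded number of them.

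\begin{definition}
Let $p\ge1$ be an integer. A set $U$ is \emph{$(0,p)$-deep} if $|U|\ge s$. It is \emph{$(j+1,p)$-deep} if there are $A,Z\subseteq U$ with
\[
|A|\ge s\qquad\text{and}\qquad|Z|\ge s\,(2|A|/s)^p
\]
such that $A\cap N(z)$ is $(j,p)$-deep for every $z\in Z$. The tree that records these pairs $(A,Z)$ is a \emph{witness}.
\end{definition}

Every deep set has at least $s$ vertices, and a superset of a $(j,p)$-deep set is $(j,p)$-deep. Algorithm~\ref{alg:cover} finds either a small cover or a witness. It uses a set $A$ from Corollary~\ref{cor:iterate} as a test on the vertices of a clique. If one vertex has a neighborhood in $A$ that is easy to cover, the clique is dealt with. If not, the whole clique lies in a much smaller set, with no exceptions.

\begin{algorithm}[t]
\caption{\textsc{Cover}$(U,j)$ returns a cover of $U$, or a witness that $U$ is $(j,p)$-deep.}\label{alg:cover}
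\begin{algorithmic}[1]
\If{$j=0$} \Return $\{U\}$ if $|U|<s$, and the trivial witness otherwise \EndIf
\State $R:=|U|/s$
\If{$R\le R_0^{4p}$} \Return $\{U\}$ \EndIf
\State compute $\cA,\cE$ by Corollary~\ref{cor:iterate} with $R_1=R^{1/(4p)}$, and put $\mathcal S:=\emptyset$
\For{$A\in\cA$}
  \State call \textsc{Cover}$(A\cap N(z),j-1)$ for every $z\in U$
  \State $Z:=\{z\in U:\text{the call for $z$ returned a witness}\}$
  \If{$|Z|\ge sR^{1/2}$} \Return the witness with root $(A,Z)$ \label{line:witness}\EndIf
  \State add $\{z\}\cup W\cup E$ to $\mathcal S$, for all $z\in U\setminus Z$, all $W$ returned for $z$, and all $E\in\cE$ \label{line:add}
  \State call \textsc{Cover}$(Z,j)$; if it gives a witness, \Return it; otherwise add its sets to $\mathcal S$ \label{line:rec}
\EndFor
\State \Return $\mathcal S$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:deep}
Let $G$ be $(k,s)$-sparse. In polynomial time, \textsc{Cover}$(U,j)$ returns either a witness that $U$ is $(j,p)$-deep, or a cover of $U$ by $n^{O(1)}$ sets of size $O(s)$. The constants depend only on $k$, $j$ and $p$.
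\end{theorem}
\begin{proof}
We use induction on $j$ and then on $|U|$. The witness in line~\ref{line:witness} is valid. Indeed, $Z\ne\emptyset$ implies $|A|\ge s$, and $(2|A|/s)^p\le2^pR^{1/4}\le R^{1/2}$.

Suppose no witness is returned. Let $K\subseteq U$ be a clique, and choose $A\in\cA$ and $E\in\cE$ with $K\subseteq A\cup E$. Let $Z$ be the set computed for this $A$. If $K\subseteq Z$, then $K$ is covered in line~\ref{line:rec}. Otherwise pick $z\in K\setminus Z$. The clique $K\cap A\cap N(z)$ lies in some $W$ returned for $z$. So $K\subseteq\{z\}\cup W\cup E$, which is added in line~\ref{line:add}.

The sets grow by $O(s)$ each time $j$ increases by one. A call of ratio $R$ makes at most $R^{4kb}$ calls with the same $j$, each of ratio below $R^{1/2}$. Hence there are $O(n^{8kb})$ calls with this $j$ in total. Each does polynomial work and makes $n^{O(1)}$ calls with parameter $j-1$.
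\end{proof}

\subsection{Ruling out deep sets}

We need one more consequence of sparsity.

\begin{lemma}\label{lem:random}
Let $G$ be $(k,s)$-sparse, let $q$ be a positive integer, and let $V_1,\dots,V_k$ have size at least $q$. Independent uniform vertices $v_i\in V_i$ form a $k$-clique with probability less than $k^ks/q$.
\end{lemma}
\begin{proof}
Order each $V_i$ cyclically. Choose a uniform interval $I_i$ of length $q$, and then a uniform $v_i\in I_i$. Given the intervals, the probability is at most $\kappa_k(\bigcup_iI_i)/q^k<s(kq)^{k-1}/q^k$.
\end{proof}

When $H$ is monopolar, a very deep set contains a large set that is almost complete to another deep set.

\begin{lemma}\label{lem:retain}
For every monopolar $H$ and all $k\ge2$, $j\ge0$ and $p'\ge1$, there are $M$ and $p$ with the following property. If $G$ is $H$-free and $(k,s)$-sparse, and $U$ is $(M+1,p)$-deep, then there is $Q\subseteq U$ such that $|Q|\ge s$ and $U\cap\Gamma(Q)$ is $(j,p')$-deep.
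\end{lemma}

The proof is in Appendix~\ref{app:retain}. We sample an array of vertices from the witness and let $Q$ be the common neighborhood of a random part of it. Since $G$ is $H$-free, $Q$ is almost complete to most of the array. This is enough to recover a smaller witness inside $\Gamma(Q)$.

\begin{theorem}\label{thm:poly}
Let $H$ be monopolar or complete multipartite, and let $\rho<1$. Every $H$-free graph has a $\rho$-dense aggregator of size $n^{O(1)}$.
\end{theorem}
\begin{proof}
Take $s=\Lambda t$, so that $G$ is $(k,s)$-sparse. By Theorem~\ref{thm:deep} and Lemmas~\ref{lem:pad} and~\ref{lem:finish}, it suffices to find constants $j,p$ such that $V$ is not $(j,p)$-deep.

\smallskip\noindent\textbf{(A) $H$ is monopolar.}
Put $(j_r,p_r)=(0,1)$. For $i=r,\dots,1$, let $(j_{i-1},p_{i-1})$ be the pair $(M+1,p)$ that Lemma~\ref{lem:retain} gives for $(j_i,p_i)$. Suppose $U_0=V$ is $(j_0,p_0)$-deep. The lemma gives sets $Q_i\subseteq U_{i-1}$ of size at least $s$ such that $U_i=U_{i-1}\cap\Gamma(Q_i)$ is $(j_i,p_i)$-deep. Lemma~\ref{lem:chain} then gives a dense set of size at least $s/(2r)>t$, a contradiction.

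\smallskip\noindent\textbf{(B) $H$ is complete multipartite.}
Let $h=|V(H)|$, and let $T_j$ be the complete $j$-partite graph with parts of size $h$. Then $H$ is an induced subgraph of $T_h$. Choose $g$ so that every graph on $g$ vertices has a $k$-clique or a stable $h$-set.

Let $\Lambda'$ be a large integer constant, and let $|X|\ge\Lambda's$. By Lemma~\ref{lem:random}, with probability at least $1/2$, a sample of $g$ independent uniform vertices of $X$ has no repetition and no $k$-clique. So $X$ contains at least $|X|^h/(2g^h)\ge2s^h$ ordered stable $h$-sets.

Choose $p\ge h^2$ with $2^p\ge2\Lambda'$. We claim that for $j\le h$, every $(j,p)$-deep set contains at least $s^{jh}$ labeled induced copies of $T_j$. This is trivial for $j=0$. Let $(A,Z)$ be the root of a witness of depth $j+1\le h$. By induction, there are at least $|Z|s^{jh}$ pairs consisting of a copy of $T_j$ in $A$ and a vertex of $Z$ complete to it. The copies with fewer than $\Lambda's$ common neighbors in $Z$ account for at most $|A|^{jh}\Lambda's\le|Z|s^{jh}/2$ of these pairs. So at least $s^{jh}/2$ copies have at least $\Lambda's$ common neighbors in $Z$. Each of them extends to $T_{j+1}$ in at least $2s^h$ ways. This proves the claim, and hence $V$ is not $(h,p)$-deep.
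\end{proof}

\subsection{Closed graphs}

A graph is \emph{$c$-closed} if any two distinct nonadjacent vertices have fewer than $c$ common neighbors.

\begin{corollary}\label{cor:closed}
For $c\ge2$, every $c$-closed graph has a $\rho$-dense aggregator of size $n^{O(1)}c^{O(\log c)}$. The constants depend only on $\rho$.
\end{corollary}
\begin{proof}
Let $s=t+\lceil c/\eps\rceil+3$. A set of $d>t$ vertices contains at least $3\eps d(d-1)$ ordered non-edges. Let $|U|=m$ and $d_x=|U\cap N(x)|$. Counting non-edges inside neighborhoods gives
\[
\kappa_3(U)\le\sum_{x\in U}d_x(d_x-1)\le tm^2+\frac{cm^2}{3\eps}<sm^2 .
\]
So $G$ is $(3,s)$-sparse. If each $z\in Z$ has at least $s$ neighbors in $A$, the same count gives $\eps s^2|Z|\le c|A|^2$. For $|A|\ge s$ this implies $|Z|<s(2|A|/s)^2$, so $V$ is not $(1,2)$-deep.

Theorem~\ref{thm:deep} now covers $V$ by $n^{O(1)}$ sets of size $O(t+c)$. Apply Lemmas~\ref{lem:pad} and~\ref{lem:finish} with $\tau=t$. Each set yields $n^{O(1)}$ clusters if $t\ge c$, and $c^{O(\log c)}$ clusters if $t<c$.
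\end{proof}

Every graph on $c$ vertices is $c$-closed. So by the lower bound of~\cite{ABJKLS}, the factor $c^{O(\log c)}$ cannot be replaced by $c^{o(\log c/\log\log c)}$.

\section{Implementation}\label{sec:impl}

Our constructions refer to a largest dense set, which we cannot compute. Instead we keep a dense set $D$, initially one vertex, and run them with $s=\Lambda|D|$. We test~\eqref{eq:sparse} for every set on which it is used. If a test fails, Theorem~\ref{thm:sparse} gives a larger dense set and we restart. There are fewer than $n$ restarts. A run that ends with containers of size $O(|D|)$ gives an aggregator, by Lemmas~\ref{lem:pad} and~\ref{lem:finish} with $\tau=|D|$.

\begin{theorem}\label{thm:time}
For every $H$, a $\rho$-dense aggregator of an $H$-free graph can be computed deterministically in time $n^{O(\log\log n)}$. If $H$ is monopolar or complete multipartite, it can be computed deterministically in polynomial time.
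\end{theorem}
\begin{proof}
The first claim follows from the restart scheme and the proof of Theorem~\ref{thm:main}. For the second, run \textsc{Cover} on $V$ with the constants from the proof of Theorem~\ref{thm:poly}. It remains to find a larger dense set when a witness is returned.

The proofs of Theorem~\ref{thm:poly} and Lemma~\ref{lem:retain} use sparsity only through Lemma~\ref{lem:random}. They apply that lemma to sets $Z$ of the witness, to common neighborhoods of boundedly many vertices within such sets, and to the sets $V_i$ of Lemma~\ref{lem:shatter}. We choose the $V_i$ by a fixed rule from the array and its subgrid. So~\eqref{eq:sparse} is needed only for unions of $k$ cyclic intervals from an explicit list of polynomially many sets. We test all these unions.

If $H$ is complete multipartite, one of the tests must fail. If $H$ is monopolar and none fails, the proof of Lemma~\ref{lem:retain} goes through. Its set $Q$ is the common neighborhood in $U$ of at most $M^2$ vertices, so we can try every candidate. For each candidate and each node of the witness, the recursive rule in Lemma~\ref{lem:window} decides whether the node is alive for $B=\Gamma(Q)$. An alive node supplies the next witness. After $r$ such steps, either a test has failed or Lemma~\ref{lem:chain} gives a dense set larger than $D$.
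\end{proof}

If we ignore the exceptional sets, no condition on $H$ is needed.

\begin{theorem}\label{thm:near}
For every $H$ and $\rho<1$, there is a deterministic polynomial-time algorithm with the following guarantees. Given an $H$-free graph $G$, it lists dense sets such that every clique has at most $\eps t'$ vertices outside one of them, where $t'$ is the size of the largest set listed. It also finds a set of density at least $\rho$ with at least $\omega(G)$ vertices.
\end{theorem}
\begin{proof}
Within the restart scheme, apply Corollary~\ref{cor:iterate} to $V$ with $R_1=\max(R_0,4b\Lambda/\eps)$. Each clique has at most $\eps|D|/2$ vertices outside one of the resulting sets. Apply Lemma~\ref{lem:finish} to each of these sets with $\tau=|D|/2$. List $D$ and all dense outputs. Each clique either has at most $\eps|D|/2$ vertices outside a listed set, or has at most $\eps|D|$ vertices in all. This proves the first claim.

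It follows that $\omega(G)\le t'+\lfloor\eps t'\rfloor$. Add $\lfloor\eps t'\rfloor$ further vertices, or all the remaining ones, to the largest listed set. By Lemma~\ref{lem:pad}, the result has density at least $\rho$.
\end{proof}

Deleting a vertex of minimum degree never lowers the density. So the algorithm finds a $w$-vertex set of density at least $\rho$ whenever $G$ has a $w$-clique. This is the problem of densest subgraph with perfect completeness studied in~\cite{BKRW}.

\section{Discussion and future work}

The main question left open is whether $H$-free graphs have aggregators of polynomial size for every $H$. By Theorem~\ref{thm:deep}, it would be enough to show that they have no $(j,p)$-deep set for some constants $j,p$, when $s$ is a large multiple of $t$. The complement of $C_6$ is a small graph $H$ that Theorem~\ref{thm:poly} does not cover.

Our exponents are large, and we make no claim of practical speed. Some growth as $\rho\to1$ is unavoidable. In a balanced complete multipartite graph with $q\le1/(2(1-\rho))$ parts, sets of density $\rho$ have bounded size, so $\Omega(n^q)$ clusters are needed. It would be useful to know the right exponent for perfect graphs or unit disk graphs.

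Finally, some of our clusters are formed by padding a small container with an unrelated dense set. The definition permits this, and the underlying statement does not depend on it: all cliques lie in few sets of size $O(t)$. For applications one may prefer clusters in which every vertex has high degree. We do not know which hereditary classes admit polynomially many of those.

\begin{thebibliography}{99}\small
\bibitem{Alekseev} V. E. Alekseev. On the number of maximal independent sets in graphs from hereditary classes. In \emph{Combinatorial-Algebraic Methods in Discrete Optimization}, 5--8, Nizhny Novgorod, 1991.
\bibitem{ABJKLS} N. Alon, S. Basu, S. Jain, H. Kaplan, J. {\L}\k{a}cki and B. D. Sullivan. Aggregating maximal cliques in real-world graphs. arXiv:2512.03960, 2025.
\bibitem{BY} E. Balas and C. S. Yu. On graphs with polynomially solvable maximum-weight clique problem. \emph{Networks} 19, 1989.
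\bibitem{BLT} N. Bousquet, A. Lagoutte and S. Thomass\'e. Clique versus independent set. \emph{European J. Combin.} 40, 2014.
\bibitem{BKRW} M. Braverman, Y. K. Ko, A. Rubinstein and O. Weinstein. ETH hardness for densest-$k$-subgraph with perfect completeness. \emph{SODA}, 2017.
\bibitem{BCC} M. Buci\'c, M. Chudnovsky and J. Codsi. Counting independent sets in structured graphs. arXiv:2406.07799, 2024.
\bibitem{CEL} M. Chudnovsky, A. E S and D. Lokshtanov. (Treewidth, clique)-boundedness and poly-logarithmic tree-independence. arXiv:2510.15074, 2025.
\bibitem{Farber} M. Farber. On diameters and radii of bridged graphs. \emph{Discrete Math.} 73, 1989.
\bibitem{FSel} U. Feige and M. Seltser. On the densest $k$-subgraph problem. Technical report, Weizmann Institute, 1997.
\bibitem{FRSWW} J. Fox, T. Roughgarden, C. Seshadhri, F. Wei and N. Wein. Finding cliques in social networks: a new distribution-free model. \emph{SIAM J. Comput.} 49, 2020.
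\bibitem{FS09} J. Fox and B. Sudakov. Density theorems for bipartite graphs and related Ramsey-type results. \emph{Combinatorica} 29, 2009.
\bibitem{FS11} J. Fox and B. Sudakov. Dependent random choice. \emph{Random Structures Algorithms} 38, 2011.
\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer. \emph{Ramsey Theory}. Wiley, second edition, 1990.
\bibitem{HW} D. Haussler and E. Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 1987.
\bibitem{KW} D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.
\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an. On a problem of K. Zarankiewicz. \emph{Colloq. Math.} 3, 1954.
\bibitem{NSS} T. Nguyen, A. Scott and P. Seymour. Induced subgraph density. III. Cycles and subdivisions. arXiv:2307.06379, 2023.
\bibitem{Poljak} S. Poljak. A note on stable sets and colorings of graphs. \emph{Comment. Math. Univ. Carolinae} 15, 1974.
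\bibitem{Sauer} N. Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13, 1972.
\bibitem{Shelah} S. Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.} 41, 1972.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:flip}}\label{app:flip}

Let $m=|U|$, $\delta=\tau/m$ and $V(H)=[h]$. List the non-edges of $H$ as $u_1v_1,\dots,u_ev_e$, with $u_i<v_i$ and $u_1\le\dots\le u_e$. Put $u_0=0$. Define
\[
k_e=1,\qquad k_{i-1}=\max(2k',\lceil4k_i/\eps\rceil),\qquad k=\max(hk_0,k'+1).
\]

An \emph{$i$-pattern} is a tuple $(X_1,\dots,X_h)$ of ordered cliques in $U$ with the following properties. The clique $X_a$ has one vertex if $a\le u_i$, and $k_i$ vertices otherwise. If $aa'$ is among the first $i$ non-edges, there is no edge between $X_a$ and $X_{a'}$, although they may share vertices. For all other pairs $a\ne a'$, the clique $X_a$ is complete to $X_{a'}$.

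Let $\delta_i$ be the fraction of vertex tuples of the appropriate length that are $i$-patterns. Projecting a family of tuples onto some of its coordinates never lowers its fraction, so $\delta_0\ge\delta$. An $e$-pattern with distinct entries is an induced copy of $H$, so $\delta_e\le h^2/m$.

We show that for each $i\ge1$, either
\begin{equation}\label{eq:step}
\delta_i\ge\eps\,2^{-k_{i-1}-4}\,\delta_{i-1},
\end{equation}
or there is $A\subseteq U$ with
\begin{equation}\label{eq:stop}
|A|\ge\delta_{i-1}m/2\qquad\text{and}\qquad\kappa_{k'}(U\cap\Gamma(A))\ge2^{-k_{i-1}-2}\,\delta_{i-1}m^{k'}.
\end{equation}

Write $u=u_i$ and $v=v_i$. In the $(i-1)$-patterns, shorten each $X_a$ with $a\le u$ to its first vertex. A \emph{frame} is a choice of all the tuples $X_a$ with $a\ne u,v$. Suppose a frame meets the conditions among its own tuples. Let $A$ be the set of choices for $X_u$ that meet the conditions between $X_u$ and the frame. Let $\mathcal X$ be the corresponding set of ordered cliques for $X_v$. For all other frames put $A=\mathcal X=\emptyset$.

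Let $\alpha=|A|/m$ and $\xi=|\mathcal X|/m^{k_{i-1}}$. The average of $\alpha\xi$ over all frames is at least $\delta_{i-1}$. Call a frame \emph{heavy} if $\alpha\xi\ge\delta_{i-1}/2$. Heavy frames contribute at least $\delta_{i-1}/2$ to the average, and they have $\alpha,\xi\ge\delta_{i-1}/2$.

Suppose that for some heavy frame, at least half of the members of $\mathcal X$ have $k'$ or more entries in $\Gamma(A)$. Fixing the most common positions of these entries gives~\eqref{eq:stop}.

Otherwise, for every heavy frame, at least half of the $X\in\mathcal X$ have at least $k_{i-1}/2$ entries outside $\Gamma(A)$. For such an $X$, a uniform vertex of $A$ is nonadjacent to at least $\eps k_{i-1}/2$ entries on average. So with probability at least $\eps/4$ it is nonadjacent to at least $\eps k_{i-1}/4\ge k_i$ entries. Sum over the heavy frames and fix the most common $k_i$ positions. Keep only these positions of $X_v$, and shorten the other $X_a$ with $a>u$ to $k_i$ entries. This gives~\eqref{eq:step}.

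If~\eqref{eq:step} fails for some $i$, take the first such $i$. Then $\delta_{i-1}=\Omega(\delta)$, and~\eqref{eq:stop} proves the lemma. If it never fails, then $\delta=O(\delta_e)=O(1/m)$, so $\tau=O(1)$. By averaging, some $x\in U$ has $\kappa_{k'}(U\cap N(x))\ge\delta m^{k'}$. Then $A=\{x\}$ works, provided $\gamma$ is small enough.

In both cases $A$ is a single vertex or is defined by its adjacencies to at most $k$ vertices. So exhaustive search finds it in polynomial time. \qed

\subsection{Proof of Lemma~\ref{lem:retain}}\label{app:retain}

Fix a witness that a set $S$ is $(M,p)$-deep. Its \emph{random path} $y_1,\dots,y_M$ is defined as follows. Put $S_1=S$. Given $S_i$ and its pair $(A_i,Z_i)$, choose $y_i\in Z_i$ uniformly and put $S_{i+1}=A_i\cap N(y_i)$. The path is a clique, all entries after $y_i$ lie in $A_i$, and $|Z_i|\ge2^ps$. A \emph{window} is a set of $j+1$ consecutive positions.

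The first lemma says that a set which often contains a window of the path is itself deep, even if the set depends on the rest of the path.

\begin{lemma}\label{lem:window}
Let $p\ge p'+M$, let $J$ be a window, and let $B\subseteq V$ be a function of the entries of the random path outside $J$. Suppose that
\[
\Pr[\,y_i\in B\text{ for all }i\in J\,]>M2^{p'-p}.
\]
Then $S\cap B$ is $(j,p')$-deep for some value of the entries outside $J$.
\end{lemma}
\begin{proof}
Fix the entries before $J$ so that the conditional probability still exceeds $M2^{p'-p}$. Renumber so that $J=\{1,\dots,j+1\}$. Let $w$ be the sequence of the $\ell\le M$ entries after $J$, so that $B=B(w)$.

For a given set $B$, we define which prefixes of the path are \emph{alive}. Every prefix of length $j+1$ is alive. For $i\le j+1$, a prefix of length $i-1$ is alive if at least $s(2|A_i|/s)^{p'}$ vertices of $Z_i\cap B$ extend it to an alive prefix. In that case $S_i\cap B$ is $(j+1-i,p')$-deep. For $i=j+1$ this is clear. For smaller $i$ it follows by downward induction, using the pair formed by $A_i\cap B$ and the extending vertices. So it suffices to show that the empty prefix is alive for some $B(w)$.

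Suppose not. Whenever $y_1,\dots,y_{j+1}\in B(w)$, there is then an $i$ such that $(y_1,\dots,y_i)$ is alive for $B(w)$ but $(y_1,\dots,y_{i-1})$ is not. Fix $i$ and condition on $y_1,\dots,y_{i-1}$. There are at most $|A_i|^\ell$ possible values of $w$. For each, fewer than $s(2|A_i|/s)^{p'}$ values $y_i\in B(w)$ cause this event. Each pair $(y_i,w)$ has probability at most $|Z_i|^{-1}s^{-\ell}$. So the event has probability at most
\[
(|A_i|/s)^{\ell}\,(2|A_i|/s)^{p'-p}\le2^{p'-p}.
\]
Summing over the at most $M$ values of $i$ gives a contradiction.
\end{proof}

An $M\times M$ array of vertices is \emph{clean} if its entries are distinct, each row is a clique, and no $k$ entries from distinct rows form a clique. The \emph{trace} of a vertex is the set of cells whose entries are adjacent to it. A \emph{subgrid} is the product of a set of rows and a set of columns.

\begin{lemma}\label{lem:shatter}
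For every monopolar $H$ and every $k$ there are $d$ and $\Lambda_1\ge1$ with the following property. Let $G$ be $H$-free and $(k,s)$-sparse. Call a trace \emph{popular} if at least $\Lambda_1s$ vertices have it. Then the popular traces of a clean array shatter no $d\times d$ subgrid.
\end{lemma}
\begin{proof}
Let $h=|V(H)|$. Partition $V(H)$ into a stable set $I$ and a set $P$ that induces a disjoint union of cliques. Choose $g\ge k$ so that every graph on $g$ vertices has a $k$-clique or a stable $h$-set. Let $d'=\max(k,hg^h)$.

Suppose a $d\times d$ subgrid is shattered, where $d$ is large. By the product Ramsey theorem, it contains a $d'\times d'$ subgrid in which adjacency between the entries at $(a,i)$ and $(a',i')$, for $a<a'$, depends only on the sign of $i-i'$. If any of the three signs gave adjacency, then a column, the diagonal or the antidiagonal would contain a $k$-clique in distinct rows. So this subgrid induces $d'$ disjoint cliques of size $d'$, with no edges between them.

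For each injection $\phi:I\to[g]$, fix an induced copy $P_\phi$ of $H[P]$ in this subgrid, using different rows for different $\phi$. For $i\in[g]$, let $X_i$ consist of the cells of $P_\phi$ that represent neighbors of $\phi^{-1}(i)$, taken over all $\phi$ whose image contains $i$. By shattering, some popular trace meets the subgrid in exactly $X_i$.

Put $q=(gk)^ks$ and $\Lambda_1=g(gk)^k+d^2$. We can choose disjoint $q$-sets $V_1,\dots,V_g$, avoiding the entries of the subgrid, such that the trace of every vertex of $V_i$ meets the subgrid in $X_i$. By Lemma~\ref{lem:random} and a union bound, there are $v_i\in V_i$ that span no $k$-clique. Some $h$ of them form a stable set. Let $\phi$ map $I$ into their indices. Then $P_\phi$ and the vertices $v_{\phi(a)}$, $a\in I$, induce $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:retain}]
Let $\theta=1/(5(j+1))$ and $\eta=\eps\theta$. By Lemma~\ref{lem:shatter} and the K\H{o}v\'ari--S\'os--Tur\'an theorem, the popular traces of a clean array shatter only sets of size $o(M^2)$. By the Sauer--Shelah lemma, there are $2^{o(M^2)}$ popular traces. Choose a multiple $M$ of $j+1$ so large that their number is always at most $(1-\theta)^{-\eta M^2}/10$. Put $\sigma=2^{M^2}\Lambda_1s/\eta$. Finally, choose $p\ge p'+M^2$ large in terms of all the preceding constants.

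Let $(A,Z)$ be the root of a witness for $U$. Choose $z\in Z$ uniformly. Form an $M\times M$ array whose rows are independent random paths of the witness for $A\cap N(z)$. Independently, let $T$ contain each cell with probability $\theta$. Consider the following events.
\begin{enumerate}
\item[(a)] The array is clean.
\item[(b)] At least $\sigma$ vertices of $Z$ are adjacent to all entries.
\item[(c)] Every popular trace that contains $T$ omits at most $\eta M^2$ cells.
\item[(d)] $|T|\le2\theta M^2$.
\end{enumerate}

Take cells in distinct rows, and condition on $z$ and on the earlier entries of their rows. Their entries are then independent, and each is uniform on a set of size at least $2^ps$. By Lemma~\ref{lem:random}, (a) fails with probability at most $(M^{2k}k^k+M^4)2^{-p}\le1/10$.

Given $z$, a fixed array has probability at most $s^{-M^2}$, and it has probability zero unless $z$ is adjacent to all its entries. So (b) fails with probability at most
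\[
|A|^{M^2}\cdot\frac{\sigma}{|Z|}\cdot s^{-M^2}\le2^{-p}\,\frac\sigma s\le\frac1{10}.
\]
For a clean array, (c) fails with probability at most $1/10$, by a union bound over the popular traces. By Markov's inequality, (d) fails with probability at most $1/2$. So all four events hold with probability at least $1/5$.

Let $Q$ be the set of vertices of $U$ adjacent to all entries in $T$, and suppose (a)--(d) hold. Then $|Q|\ge\sigma\ge s$. At most $2^{M^2}\Lambda_1s\le\eta|Q|$ vertices have a trace that is not popular. By (c), there are at most $2\eta M^2|Q|$ pairs of a vertex of $Q$ and a cell outside its trace. A cell whose entry is not in $\Gamma(Q)$ accounts for more than $\eps|Q|$ such pairs. So there are at most $2\theta M^2$ such cells. Together with $T$, they make up at most $4\theta M^2<M^2/(j+1)$ cells.

Partition the rows into $M^2/(j+1)$ windows. One of these windows avoids $T$ and has all its entries in $\Gamma(Q)$.

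By averaging, we can fix a window $J$ in some row, a set $T$ disjoint from $J$, the vertex $z$ and all the other rows, so that the following holds with probability at least $1/(5M^2)$ over the remaining row: $|Q|\ge s$, and all entries of $J$ lie in $\Gamma(Q)$. The set $Q$ now depends only on the entries of this row outside $J$. Put $B=\Gamma(Q)$ if $|Q|\ge s$, and $B=\emptyset$ otherwise. Since $p$ is large, $1/(5M^2)>M2^{p'-p}$, and Lemma~\ref{lem:window} applies. It gives an outcome in which $A\cap N(z)\cap B$ is $(j,p')$-deep. In particular $B\ne\emptyset$. So $|Q|\ge s$, and $U\cap\Gamma(Q)$ is $(j,p')$-deep.
\end{proof}

\end{document}
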